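\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\EEnd}{\mathscr{E}\!\mathit{nd}}
\newcommand{\EExt}{\mathscr{E}\!\mathit{xt}}

\newtheorem{theorem}{Theorem}[subsection]
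\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Point Objects on Twisted Abelian Varieties]{A Short Proof of the Classification of Point Objects on Twisted Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ruoxi Li's classification of point objects in twisted derived categories of abelian varieties. It uses neither moduli of complexes nor the structure theory of semi-homogeneous vector bundles. As applications of the method, we recover that structure theory and the classification of twisted Fourier-Mukai partners.
\end{abstract}
\maketitle

\section{Introduction}

We work over a field $k$ of characteristic $0$. Fix an abelian variety $A$ of dimension $d$, an $A$-torsor $X$, and a $\Gm$-gerbe $\X\to X$ whose class $\alpha\in\Br(X)$ has order $n$. For an $X$-scheme $Z$, a \emph{twisted sheaf on $Z$} means a sheaf of weight $1$ on $\X\times_XZ$. We write $\D(X,\alpha)$ for the bounded derived category of twisted coherent sheaves on $X$. A sheaf is \emph{simple} if its endomorphism ring is $k$.

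A \emph{lift} of an automorphism of $X$ is an automorphism $\sigma$ of $\X$ that covers it and induces the identity on $\Gm$. We say that $\sigma$ \emph{fixes} an object $F$ if $\sigma^*F\cong F$.

\begin{definition}\label{def:sh}
Suppose $k=\bar k$. A twisted vector bundle $\E$ on $X$ is \textbf{semi-homogeneous} if every translation $t_a$, $a\in A(k)$, has a lift that fixes $\E$. An untwisted vector bundle $W$ is \textbf{homogeneous} if $t_a^*W\cong W$ for all $a$. Over other fields these conditions are imposed after base change to $\bar k$.
\end{definition}

This is equivalent to the definition in \cite{Li25}; see Remark \ref{rem:def}. The three subsections below state the results of \cite{Li25} that we reprove. The first contains the main one.

\subsection{Point Objects}

\begin{definition}
An object $F\in\D(X,\alpha)$ is a \textbf{point object} if
\[
\Ext^{j}(F,F)=0\ \text{ for } j<0,\qquad \End(F)=k,\qquad \dim\Ext^1(F,F)\le d.
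\]
\end{definition}

\begin{theorem}[Section \ref{sec:class}]\label{thm:point}
An object $F\in\D(X,\alpha)$ is a point object if and only if
\[F\cong i_*\E[r],\]
where $r\in\mathbb Z$, $i\colon Z\hookrightarrow X$ is a torsor under an abelian subvariety $H\subset A$, and $\E$ is a simple semi-homogeneous twisted vector bundle on $Z$.
\end{theorem}

This is \cite[Theorem 1.2.1]{Li25}. The case $\alpha=0$ is due to de Jong and Olsson \cite{dJO22}, and Kurama \cite{Kur24} has a variant of that case in positive characteristic. The proofs in \cite{dJO22} and \cite{Li25} first build a structure theory. A semi-homogeneous complex is written as a pushforward along a carefully chosen isogeny, and is then decomposed according to a finite set of line bundles. In the twisted case this rests in turn on a twisted version of Mukai's theory \cite{Muk78} and on semistability.

We replace that theory by one observation. If the cohomology sheaves $\cH^a$ of $F$ are all fixed by the same lifts, then the sheaves $\HHom(\cH^a,\cH^b)$ are \emph{untwisted and homogeneous}. A homogeneous bundle without sections has no cohomology at all. One corner of a spectral sequence then shows that $F$ is a shifted sheaf (Proposition \ref{prop:corner}). The same vanishing, applied to trace-free endomorphisms, proves the converse.

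To find the support of $F$ we keep the plan of \cite{dJO22}, which is to estimate the dimension of a stabilizer from both sides. We get the lower bound by counting equations in an explicit family, so no moduli stack or representability theorem is needed. For the upper bound we apply their determinant argument on curves, in place of a desingularization and its Albanese variety.

\begin{remark}
The spectral sequence is standard, and was used for a similar purpose on surfaces by Bridgeland and Maciocia \cite[\S2]{BM01}. For $\alpha=0$, Gulbrandsen \cite[Remark 3.6]{Gul11} deduces from Mukai's classification that a semi-homogeneous complex is a shifted sheaf. He needs the stronger hypothesis that negative $\Ext$ groups also vanish after twisting.
\end{remark}

\subsection{Structure of Semi-homogeneous Vector Bundles}

Fix a line bundle $\mathscr N$ of weight $n$ on $\X$. This amounts to the choice of a $\mu_n$-gerbe inducing $\X$ that is made in \cite{Li25}. If $Z\subset X$ is a torsor under an abelian subvariety $H$, the \emph{slope} of a twisted vector bundle $\E$ of rank $r>0$ on $Z$ is
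\[
\delta(\E)=\frac1{nr}\bigl[(\det\E)^{\otimes n}\otimes\mathscr N|_Z^{\otimes -r}\bigr]\in \NS(Z_{\bar k})_{\mathbb Q}=\NS(H_{\bar k})_{\mathbb Q}.
\]
The next result is \cite[Theorems 1.1.1 and 1.1.2]{Li25}, and is due to Mukai \cite{Muk78} when $\alpha=0$. Here it is a by-product, and is not used for Theorem \ref{thm:point}.

\begin{theorem}[Section \ref{sec:bundles}]\label{thm:bundles}
Suppose $k=\bar k$, and let $\E$ be a twisted vector bundle on $X$.
\begin{enumerate}
\item $\E$ is semi-homogeneous if and only if it is a finite direct sum $\bigoplus_jU_j$, where $U_j$ is an iterated self-extension of $\E_j$, and the $\E_j$ are pairwise non-isomorphic simple semi-homogeneous bundles of a common slope.
\item If $\E$ is simple and semi-homogeneous, then $\E\cong f_*\mathscr L$ for an isogeny $f\colon X'\to X$ with $f^*\alpha=0$ and a twisted line bundle $\mathscr L$ on $X'$.
\end{enumerate}
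\end{theorem}

\subsection{Twisted Fourier-Mukai Partners}

For an abelian subvariety $S\subset A$ and $\delta\in\NS(S)_{\mathbb Q}$, let $\M_{(S,\delta)}$ be the stack of simple semi-homogeneous twisted bundles of slope $\delta$ on $S$-torsors in $X$ (see Section \ref{sec:partners}). Varieties are geometrically integral, and equivalences are exact and $k$-linear.

\begin{theorem}[Section \ref{sec:partners}]\label{thm:partner}
Let $Y$ be a smooth projective variety and $\beta\in\Br(Y)$, and suppose $\D(Y,\beta)\cong\D(X,\alpha)$. Then for some $(S,\delta)$ the stack $\M_{(S,\delta)}$ is a $\Gm$-gerbe with coarse space $Y$ and class $\beta^{-1}$. Moreover, $Y$ is a torsor under an abelian variety of dimension $d$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.3.1]{Li25}; for $\alpha=0$ see \cite{Lan24}. Over $\mathbb C$, Lane \cite{Lan26} proved the last assertion independently, using Olsson's twisted version \cite{Ols25} of Rouquier's theorem \cite{Rou11}.
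\end{remark}

\subsection{Conventions}

We use the following generalities on gerbes (see \cite{Cal00,Ols25}). Twisted sheaves are \'etale locally ordinary sheaves. For twisted complexes $F$ and $F'$, the complex $R\HHom(F,F')$ is untwisted and its hypercohomology is $\Ext^*(F,F')$. An automorphism of the base has a lift exactly when it preserves the class of the gerbe. Lifts of the identity correspond to line bundles on the base, and act on twisted complexes by tensor product. All pullbacks and fibers of complexes are derived.

\section{Stabilizers}\label{sec:stab}

Throughout this section $k=\bar k$, and we choose an origin so that $X=A$. Put
\[G=A\times A^\vee,\qquad \rho\colon G\to A,\quad \rho(a,L)=na.\]

\subsection{Lifting Translations}

\begin{lemma}\label{lem:family}
The automorphism $(g,x)\mapsto(g,x+\rho(g))$ of $G\times X$ has a lift $\sigma$ to $G\times\X$ whose fibers $\sigma_g$ satisfy $\sigma_0\cong\mathrm{id}$ and $\sigma_{(a,L)}^*F\cong\sigma_{(a,0)}^*F\otimes L$ for all $F\in\D(X,\alpha)$.
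\end{lemma}

\begin{proof}
By the Kummer sequence, $\alpha$ comes from $\HH^2(A,\mu_n)$. For any abelian variety $A'$, the group $\HH^2(A',\mu_n)$ is functorially the group of alternating $\mu_n$-valued pairings on $A'[n]$ \cite[\S15]{Mil86}. The homomorphisms $A\times A\to A$ given by $(a,x)\mapsto x+na$ and $(a,x)\mapsto x$ agree on $n$-torsion, so they pull $\alpha$ back to the same class. Hence $(a,x)\mapsto(a,x+na)$ lifts to $A\times\X$. Compose this lift with the inverse of its fiber at $a=0$, and pull it back to $G\times\X$. Finally, compose it with the lift of the identity that acts by tensoring with the Poincar\'e bundle.
\end{proof}

\begin{remark}\label{rem:def}
In \cite{Li25}, $\E$ is called semi-homogeneous if each element of the neutral component $\Aut^0_{\X}(k)$ carries $\E$ to its tensor product with an untwisted line bundle. Each such element lifts a translation. Conversely each translation is lifted by some $\sigma_g$, which lies in $\Aut^0_{\X}$ because $G$ is connected. The lifts of a given translation are obtained from any one of them by tensoring with line bundles. So the two definitions agree.
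\end{remark}

\subsection{The Lower Bound}

We say that an irreducible locally closed subvariety $V\subset G$ \emph{fixes} $F$ if $\sigma_g$ fixes $F$ for every $g\in V(k)$. For the next lemma, compare Mukai's estimate for simple vector bundles \cite[Proposition 3.16]{Muk78}.

\begin{lemma}\label{lem:lower}
Every $F\in\D(X,\alpha)$ is fixed by some $V\subset G$ with $\dim V\ge2d-\dim\Ext^1(F,F)$.
\end{lemma}

\begin{proof}
Let $F_G$ be the pullback of $F$ to $G\times X$. The complex
\[K=R\mathrm{pr}_{G*}R\HHom(F_G,\sigma^*F_G)\]
is perfect and its formation commutes with base change. On an affine neighborhood of $0$, represent it by a bounded complex $(K^\bullet,\partial)$ of finite free modules whose differentials vanish at $0$. Then $K^j\otimes k(0)=\Ext^j(F,F)$, so $K^1$ has rank $e=\dim\Ext^1(F,F)$.

Choose $s\in K^0$ reducing to $\mathrm{id}_F$. The locus $\partial s=0$ contains $0$ and is cut out by $e$ equations. By Krull's height theorem it has an irreducible component $V\ni0$ of dimension at least $2d-e$. On $V$ the element $s$ is a cocycle, so it defines a morphism $F_G|_{V\times X}\to\sigma^*F_G|_{V\times X}$ which is the identity over $0$. The support of its cone is closed and misses $\{0\}\times X$. Since $X$ is proper, the cone vanishes after we shrink $V$ around $0$.
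\end{proof}

\subsection{The Upper Bound}

Let $0\ne F\in\D(X,\alpha)$. Consider the group
\[\Sigma=\{L\in A^\vee(k): F\otimes L\cong F\},\]
and let $B\subset A^\vee$ be the neutral component of its Zariski closure $\overline\Sigma$. Let $q\colon A\to B^\vee$ be the dual surjection, and let $H$ be the neutral component of $\ker q$. Thus $\dim H+\dim B=d$.

\begin{lemma}\label{lem:curve}
Each connected component of $\Supp F$ lies in a coset of $H$.
\end{lemma}

\begin{proof}
Any two points of a connected component are joined by a chain of curves in it. So it suffices to show that $q\circ f$ is constant for every map $f\colon C\to\Supp F$ from a smooth connected projective curve.

By Tsen's theorem $\Br(C)=0$, so we may regard $f^*F$ as an untwisted complex. By Nakayama's lemma its support is all of $C$, so it has a cohomology sheaf $\G$ of rank $r>0$. For $L\in\Sigma$ we have $\G\otimes f^*L\cong\G$, and taking determinants gives $f^*L^{\otimes r}\cong\OO_C$. Thus $f^*\colon A^\vee\to\Pic^0_C$ maps $\overline\Sigma$ into a finite group, and so it kills $B$. By the seesaw principle, the pullback of the Poincar\'e bundle to $C\times B$ comes from $B$. Its classifying map $C\to B^\vee$, which is $q\circ f$, is therefore constant.
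\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that $Z=\Supp F$ is connected and that $V\subset G$ fixes $F$. Then $\dim V\le d$. If equality holds, then $Z$ is a coset of $H$, and for every $h\in H(k)$ some lift of $t_h$ fixes $F$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of $a\in A(k)$ such that some lift of $t_a$ fixes $F$. It contains $\rho(V(k))$ and preserves $Z$. For $z\in Z(k)$, Lemma \ref{lem:curve} gives
\begin{equation}\label{eq:squeeze}
z+\Gamma\subset Z\subset z+H.
\end{equation}
In particular $\rho(V)\subset H$. If $(a,L)$ and $(a,L')$ both lie in $V(k)$, then $L'\otimes L^{-1}\in\Sigma$ by Lemma \ref{lem:family}. As multiplication by $n$ is finite, the fibers of $\rho|_V$ have dimension at most $\dim B$. Hence
\[\dim V\le\dim\overline{\rho(V)}+\dim B\le\dim H+\dim B=d.\]
If equality holds, the constructible set $\rho(V)$ is dense in $H$. The subgroup $\Gamma$ then contains a dense open subset of $H(k)$, so $\Gamma=H(k)$. By \eqref{eq:squeeze}, $Z=z+H$.
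\end{proof}

\section{Semi-homogeneous Complexes}\label{sec:complexes}

We continue to assume $k=\bar k$ and $X=A$.

\subsection{Homogeneous Vector Bundles}

Let $H$ be an abelian variety and $\mathcal P$ its Poincar\'e bundle. By \cite[Theorem 2.2 and (3.1)]{Muk81}, $\mathcal P$ defines an equivalence $\Psi\colon\D(H^\vee)\to\D(H)$. It sends the skyscraper sheaf at $L$ to the line bundle $L$, and $\Psi(M\otimes\mathcal P_h)\cong t_h^*\Psi(M)$ for $h\in H(k)$. The following consequence is classical (\cite[\S4]{Muk78}, \cite[\S3]{Muk81}). We include the proof, since Lemma \ref{lem:curve} makes it short.

\begin{lemma}\label{lem:homog}
The functor $\Psi$ restricts to an exact equivalence from sheaves of finite length on $H^\vee$ to homogeneous bundles on $H$. If $W$ is homogeneous and $\HH^0(H,W)=0$, then $\HH^p(H,W)=0$ for all $p$.
\end{lemma}

\begin{proof}
By induction on $\ell$, $\Psi$ takes a sheaf $M$ of length $\ell$ to a vector bundle of rank $\ell$. This bundle is homogeneous because $M\otimes\mathcal P_h\cong M$. Conversely, let $W=\Psi(M)$ be a homogeneous bundle. Then $M\otimes\mathcal P_h\cong M$ for all $h$, so $M$ has finite support by Lemma \ref{lem:curve} applied on $H^\vee$. It follows that $\Psi(\cH^j(M))=\cH^j(W)$ for all $j$, so $M$ is a sheaf.

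Finally, $\HH^p(H,W)=\Ext^p(k(0),M)$. If this vanishes for $p=0$, then $0\notin\Supp M$, and it vanishes for all $p$.
\end{proof}

Now let $i\colon Z\hookrightarrow X$ be a coset of an abelian subvariety $H$ of codimension $c$. Its normal bundle $N$ is trivial, since $Z$ is a fiber of $X\to X/H$. Let $\E,\E'$ be twisted vector bundles on $Z$, and put $W=\HHom(\E,\E')$. The Koszul resolution gives
\[\EExt^q_X(i_*\E,i_*\E')\cong i_*\bigl(W\otimes\textstyle\bigwedge^qN\bigr)\]
wherever the gerbe is trivial. These isomorphisms are functorial in $\E$ and $\E'$, so they glue. The local-to-global spectral sequence therefore reads
\begin{equation}\label{eq:ltg}
E_2^{p,q}=\HH^p(Z,W)^{\oplus\binom cq}\ \Longrightarrow\ \Ext_X^{p+q}(i_*\E,i_*\E').
\end{equation}

\subsection{Main Step for Theorem \ref{thm:point}}

\begin{proposition}\label{prop:corner}
Let $F\in\D(X,\alpha)$ satisfy $\End(F)=k$ and $\Ext^j(F,F)=0$ for $j<0$. Suppose that $\cH^j(F)=i_*\E_j$ for twisted vector bundles $\E_j$ on $Z$, and that every $\HHom(\E_a,\E_b)$ is homogeneous. Then exactly one $\E_j$ is nonzero.
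\end{proposition}

\begin{proof}
The truncations of $F$ give a spectral sequence
\[
E_2^{p,q}=\bigoplus_j\Ext_X^p(i_*\E_j,i_*\E_{j+q})\ \Longrightarrow\ \Ext^{p+q}(F,F),
\]
with differentials $d_r$ of bidegree $(r,1-r)$. Let $m$ be the least integer such that the row $E_2^{\bullet,m}$ is nonzero. Since $F\neq0$, we have $m\le0$.

By Lemma \ref{lem:homog} and \eqref{eq:ltg}, if $\Hom(i_*\E_a,i_*\E_b)=0$ then $\Ext_X^p(i_*\E_a,i_*\E_b)=0$ for all $p$. Hence $E_2^{0,m}\ne0$. Differentials leaving this term land in lower rows, and differentials entering it start in columns $p<0$. All of them vanish, so $E_2^{0,m}$ is a nonzero subquotient of $\Ext^m(F,F)$. This forces $m=0$. Then $E_2^{0,0}=\bigoplus_j\End(\E_j)$ is a subquotient of $\End(F)=k$, and the claim follows.
\end{proof}

\section{Classification of Point Objects}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $F$ be a point object. Assume first that $k=\bar k$ and $X=A$. Since $\End(F)=k$, the support $Z$ of $F$ is nonempty and connected. By Lemma \ref{lem:lower}, $F$ is fixed by a subvariety of $G$ of dimension at least $d$. By Proposition \ref{prop:upper}, $Z$ is a coset of an abelian subvariety $H$, and each $t_h$ with $h\in H(k)$ has a lift $\tau_h$ fixing $F$. Give $Z$ its reduced structure.

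The ideal of $Z$ kills every $\cH^j(F)$, by the following argument from \cite[\S4]{dJO22}. Let $\pi\colon X\to X/H$ be the quotient map, and let $U=\Spec R$ be an affine neighborhood of the point $\pi(Z)$. As $F$ is supported inside $\pi^{-1}(U)$, multiplication by functions gives a homomorphism of $k$-algebras
\[R\to\End(F|_{\pi^{-1}(U)})=\End(F)=k.\]
Its kernel is a maximal ideal that kills all $\cH^j(F)$. It must therefore be the ideal of $\pi(Z)$, which generates the ideal of $Z$.

So $\cH^j(F)=i_*\E_j$ for twisted coherent sheaves $\E_j$ on $Z$, and each $\tau_h$ fixes all of them. The locally free locus of $\E_j$ is open, nonempty and $H$-invariant, so it is all of $Z$. Thus $\E_j$ is a semi-homogeneous vector bundle. Moreover,
\begin{equation}\label{eq:hom}
t_h^*\HHom(\E_a,\E_b)\cong\HHom(\tau_h^*\E_a,\tau_h^*\E_b)\cong\HHom(\E_a,\E_b).
\end{equation}
By Proposition \ref{prop:corner}, $F\cong i_*\E_j[-j]$ for a single $j$, and $\End(\E_j)=\End(F)=k$.

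For general $k$, the object $F_{\bar k}$ is a point object by flat base change. Let $Z$ be the reduced support of $F$. Then $Z_{\bar k}$ is reduced, so it is a coset of an abelian subvariety of $A_{\bar k}$. This subvariety is determined by $Z_{\bar k}$, so it is Galois invariant. It descends to $H\subset A$, and $Z$ is an $H$-torsor. It remains to see that $F$ has a single cohomology sheaf and that this sheaf is a simple semi-homogeneous bundle on $Z$. These properties can be checked over $\bar k$, where we have proved them.

Conversely, let $F=i_*\E[r]$ be as in the theorem, and let $c$ be the codimension of $Z$. We may assume $k=\bar k$. As $F$ is a shift of a simple sheaf, only the bound on $\Ext^1$ needs proof. The trace splits $\EEnd(\E)=\OO_Z\oplus W_0$. The isomorphisms \eqref{eq:hom} for $\E_a=\E_b=\E$ respect the trace, so $W_0$ is homogeneous. Since $\E$ is simple, $\HH^0(Z,W_0)=0$, and so $\HH^1(Z,W_0)=0$ by Lemma \ref{lem:homog}. Now \eqref{eq:ltg} gives
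\[\dim\Ext^1(F,F)\le h^1(Z,\OO_Z)+c\cdot h^0(Z,\OO_Z)=(d-c)+c=d.\qedhere\]
\end{proof}

This completes the proof of the main theorem. The remaining two sections contain the applications.

\section{Semi-homogeneous Vector Bundles}\label{sec:bundles}

In this section $k=\bar k$ and $X=A$. By Lemma \ref{lem:homog}, homogeneous bundles are closed under kernels, cokernels and extensions, and each nonzero one contains a line bundle from $\Pic^0(X)$.

\subsection{Bundles of a Fixed Slope}

\begin{lemma}\label{lem:slope}
Let $\E\ne0$ be a semi-homogeneous twisted bundle.
\begin{enumerate}
\item Every direct summand of $\E$ is semi-homogeneous.
\item A twisted coherent sheaf $\G\neq0$ is a semi-homogeneous bundle of slope $\delta(\E)$ if and only if $W=\HHom(\E,\G)$ is a homogeneous bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Krull-Schmidt theorem \cite{Ati56}, the indecomposable summands of $\E$ fall into finitely many isomorphism classes, say $m$. A lift $\tau$ of $t_a$ fixing $\E$ permutes these classes. So $\tau^{m!}$, which lifts $t_{m!a}$, fixes every summand. Now use that $A(k)$ is divisible.

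(2) When $\G$ is a vector bundle, $\delta(\G)-\delta(\E)=[\det W]/w$ with $w=\rk W$. As $\NS(X)$ is torsion free, the slopes agree exactly when $\det W$ is translation invariant.

Suppose that $\G$ is semi-homogeneous of slope $\delta(\E)$. Two lifts of $t_a$ differ by a line bundle, so $t_a^*W\cong W\otimes L$ for some line bundle $L$. Taking determinants gives $L^{\otimes w}\cong\OO_X$. In particular $L$ is translation invariant, so $t_{wa}^*W\cong W\otimes L^{\otimes w}\cong W$. By divisibility, $W$ is homogeneous.

Conversely, if $W$ is homogeneous, then $\E\otimes W=\EEnd(\E)\otimes\G$ is semi-homogeneous. The trace makes $\G$ a summand of it, so $\G$ is semi-homogeneous by (1). The slopes agree because $\det W$ is translation invariant.
\end{proof}

Let $\mathcal C_\delta$ be the category of semi-homogeneous twisted bundles of slope $\delta$, together with $0$. Since $\HHom(\E,-)$ is exact, the lemma shows that $\mathcal C_\delta$ is closed under kernels, cokernels and extensions. It is thus an abelian category, and its objects have finite length, bounded by the rank. An argument close to the next one appears in \cite[\S3]{Lan26}.

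\begin{proposition}\label{prop:schur}
An object of $\mathcal C_\delta$ is simple if and only if it has length one in $\mathcal C_\delta$. If $\E,\E'\in\mathcal C_\delta$ are simple and non-isomorphic, then $\Ext^p(\E,\E')=0$ for all $p$.
\end{proposition}

\begin{proof}
Objects of length one are simple by Schur's lemma. Let $\E$ be simple and let $0\ne\G\subset\E$ be a subobject in $\mathcal C_\delta$. By Serre duality $\HH^d(X,\HHom(\E,\G))=\Hom(\G,\E)^\vee\ne0$. By Lemmas \ref{lem:slope} and \ref{lem:homog} there is then a nonzero map $\E\to\G$. Its composite with the inclusion is a nonzero scalar, so $\G=\E$.

It follows that $\Hom(\E,\E')=0$ for non-isomorphic simple objects. The same two lemmas then give the last assertion.
\end{proof}

\subsection{Decompositions and Isogenies}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
(1) The ``if'' part holds because $\mathcal C_\delta$ is closed under extensions. For the converse, there are no extensions between non-isomorphic objects of length one in $\mathcal C_\delta$. By induction on the length, every object is therefore a direct sum of objects having only one composition factor up to isomorphism.

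(2) As in \cite{Muk78} and \cite{Li25}, we use cyclic covers and induction. If $\rk\E=1$, then $\alpha=0$ and we take $f=\mathrm{id}$. Otherwise the trace-free part of $\EEnd(\E)$ is a nonzero homogeneous bundle without sections, so it contains a nontrivial $L\in\Pic^0(X)$. The resulting nonzero map $\phi\colon L\otimes\E\to\E$ is an isomorphism by Proposition \ref{prop:schur}. Taking determinants, we see that $L$ has finite order $\ell>1$.

As $\E$ is simple, $\phi^\ell=s\otimes\mathrm{id}_{\E}$ for a trivialization $s$ of $L^{\otimes\ell}$. The pair $(L,s)$ defines a connected \'etale cover $f\colon X'\to X$, that is, an isogeny, with $f_*\OO_{X'}=\bigoplus_{j=0}^{\ell-1}L^{\otimes j}$. The map $\phi$ makes $\E$ a module over this algebra, so $\E=f_*\E'$ for a twisted sheaf $\E'$ on $X'$. The bundle $f^*\E$ is semi-homogeneous, because lifts of $t_{f(a)}$ pull back to lifts of $t_a$. Hence so is its summand $\E'$. Also $\End(\E')\subset\End(\E)=k$ and $\rk\E'=(\rk\E)/\ell$. We conclude by induction on the rank.
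\end{proof}

\section{Twisted Fourier-Mukai Partners}\label{sec:partners}

Now $k$ is any field of characteristic $0$. Let $Y$ and $\beta$ be as in Theorem \ref{thm:partner}, and let $\Y\to Y$ be a gerbe of class $\beta$.

\subsection{Families of Point Objects}

Over an algebraically closed field, say that a sheaf has \emph{type} $(S,\delta)$ if it is the pushforward of a simple semi-homogeneous twisted bundle of slope $\delta$ on a coset of $S$. An object of $\M_{(S,\delta)}(T)$ consists of a closed subscheme $i\colon Z\hookrightarrow X_T$, flat and finitely presented over $T$, and a twisted vector bundle $\E$ on $Z$. On every geometric fiber, $Z$ is required to be a coset of $S$, and $\E$ to be simple and semi-homogeneous of slope $\delta$. By descent, $\M_{(S,\delta)}$ is a stack. We identify $(Z,\E)$ with the sheaf $i_*\E$, which determines it. This sheaf is $T$-flat, hence perfect on $X_T$.

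Let $\Y'$ be the stack of pairs consisting of a map $y\colon T\to Y$ and a line bundle of weight $1$ on $y^*\Y$. Sending a section $s$ of $\Y$ to the line bundle attached to $\underline{\mathrm{Isom}}(s,-)$ gives an equivalence $\Y\to\Y'$ that inverts $\Gm$. So $\Y'\to Y$ is a gerbe of class $\beta^{-1}$. By a \emph{skyscraper} we mean a twisted sheaf of length one, placed in degree $0$. The following standard lemma says that $\Y'$ is the stack of families of skyscrapers.

\begin{lemma}\label{lem:sky}
Let $K$ be a perfect twisted complex on $Y_T$. The set $U\subset T$ where the geometric fiber of $K$ is a skyscraper is open. Over $U$, the complex $K$ is a twisted line bundle on the graph of a unique morphism $U\to Y$.
\end{lemma}

\begin{proof}
The question is local on $T$, and by approximation we may assume that $T$ is of finite type. Let $t\in U$. By the local criterion for flatness, $K$ is a $T$-flat sheaf near the fiber $Y_t$ (cf.\ \cite[Lemma 3.31]{Huy06}). Since $Y$ is proper, after shrinking $T$ it is a $T$-flat sheaf whose scheme-theoretic support $T'$ is finite over $T$. On an \'etale neighborhood of $t$ the gerbe becomes trivial on $T'$, and the direct image of $K$ on $T$ is then a line bundle. The $\OO_T$-algebra $\OO_{T'}$ acts faithfully on this line bundle, so $T'\to T$ is an isomorphism near $t$.
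\end{proof}

\subsection{Identifying the Partners}

Let $\Phi\colon\D(Y,\beta)\to\D(X,\alpha)$ be an equivalence. By \cite[Theorem 1.1]{CS07}, every equivalence between twisted derived categories of smooth projective varieties has a Fourier-Mukai kernel, unique up to isomorphism. So the kernels of $\Phi$ and $\Phi^{-1}$ are inverse under convolution. For every $k$-scheme $T$ they give an equivalence $\Phi_T$ between perfect twisted complexes on $Y_T$ and on $X_T$, compatible with base change and with scalars. Following the idea of Rouquier's theorem \cite{Rou11}, we transport the family $\sigma$ through $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:partner}]
In Steps 1--3 we assume $k=\bar k$ and $X=A$. The automorphisms $\sigma_g\sigma_h\sigma_{g+h}^{-1}$ form a lift of the identity of $G\times G\times X$, so they define a morphism $G\times G\to\Pic^0_X$. It vanishes on both axes, hence everywhere by the rigidity lemma. Thus $G(k)$ acts on isomorphism classes of objects of $\D(X,\alpha)$.

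\emph{Step 1: the objects $P_y=\Phi(k(y))$, $y\in Y(k)$, lie in one orbit.}
We have $\Ext^*(P_y,P_y)=\bigwedge^*T_yY$, so Serre duality on $X$ gives $\dim Y=d$. Hence $P_y$ is a point object. Fix $y$ and apply Lemma \ref{lem:sky} to $\Phi_G^{-1}(\sigma^*(P_y)_G)$. We get an open set $0\in U\subset G$ and a morphism $u\colon U\to Y$ with $u(0)=y$ and
\[\sigma_g^*P_y\cong P_{u(g)}\qquad\text{for all }g\in U(k).\]
By Proposition \ref{prop:upper}, $\dim u^{-1}(y)\le d$. As $\dim U=2d$, the map $u$ is dominant. So the orbit of $P_y$ contains $P_{y'}$ for all $y'$ in a dense open subset of $Y$. Any two such subsets meet, which proves the claim.

By Theorem \ref{thm:point}, after shifting $\Phi$ we may assume that $P_y$ is a sheaf of some type $(S,\delta)$, with support $Z$. The family $\sigma^*(P_y)_G$ is a twisted vector bundle on
\[\{(g,x):x+\rho(g)\in Z\}\cong G\times Z.\]
Its fibers are simple and semi-homogeneous, and their slope is constant because $G$ is connected. So this family is an object of $\M_{(S,\delta)}(G)$. In particular every $P_{y'}$ has type $(S,\delta)$.

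\emph{Step 2: every sheaf $F$ of type $(S,\delta)$ is some $P_{y'}$.}
Choose $y'\in\Supp\Phi^{-1}(F)$. Then $\Ext_X^*(F,P_{y'})\ne0$. The supports of $F$ and $P_{y'}$ are cosets of $S$ that meet, so they coincide. By \eqref{eq:ltg}, the two bundles have a nonzero $\Ext$ group on this coset. They are isomorphic by Proposition \ref{prop:schur}.

\emph{Step 3: $Y$ is an abelian variety.}
By Step 2 we have $U=G$, and by Step 1 the map $u\colon G\to Y$ is surjective. The $P_{y'}$ are pairwise non-isomorphic, so the fibers of $u$ are the cosets of the closed subgroup $G_y=u^{-1}(y)_{\mathrm{red}}$. The induced morphism $G/G_y\to Y$ is bijective. Since $Y$ is smooth and the characteristic is $0$, it is an isomorphism by Zariski's main theorem. In particular $u$ is smooth.

\emph{Step 4: the general case.}
By Step 3, $Y_{\bar k}$ is an abelian variety of dimension $d$. So $Y$ is isomorphic to its Albanese torsor, which proves the last assertion. The Galois group permutes the sheaves $P_y$, $y\in Y(\bar k)$, so their common type $(S,\delta)$ is defined over $k$. Over every algebraically closed extension of $k$, Steps 1 and 2 show that $\Phi^{-1}$ takes sheaves of type $(S,\delta)$ to skyscrapers. By Lemma \ref{lem:sky}, the functors $\Phi_T^{-1}$ define a fully faithful morphism of stacks
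\[\M_{(S,\delta)}\to\Y',\]
which is the identity on scalar automorphisms.

The family $\sigma^*(P_y)_G$ is defined over a finite extension $k'$ of $k$, and gives a map $G_{k'}\to\M_{(S,\delta)}$. The composite $G_{k'}\to\Y'$ lies over the smooth surjection $G_{k'}\to Y$ given by $u$. Since $\Y'\to Y$ is a $\Gm$-gerbe, this composite is smooth and surjective. So $\M_{(S,\delta)}\to\Y'$ is locally essentially surjective, and hence an equivalence. As $\Y'$ is a gerbe over $Y$ of class $\beta^{-1}$, the theorem follows.
\end{proof}

\end{document}
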